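\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\I}{\mathrm{i}}
\newcommand{\wg}{\omega_{\mathrm{g}}}
\newcommand{\gc}{g_{\mathrm{c}}}
\begin{document}

\begin{frontmatter}

\title{Ghost-vibrational resonance with any number of tones: exact order of the response and multiple resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A high-frequency force can make a Duffing oscillator resonate at a fundamental frequency $\omega_0$ that is absent from its input. The existing theory of this ghost-vibrational resonance is an approximate calculation for two tones. For inputs starting at the third or a higher harmonic, it predicts no response at $\omega_0$ once the amplitude $g$ of the fast force exceeds a critical value $\gc$. We determine the weak-signal response of the full equation, with error bounds, for any number $n$ of tones, any lowest harmonic $k$ and any frequency shift. Below $\gc$ we obtain the amplitude in closed form, prove that its leading term never vanishes, and find all its sharp resonances. Above $\gc$ we show that the ghost survives, at order $2\lceil (k-1)/(n-1)\rceil+1$ in the signal amplitude. Under a shift, the line at $\omega_0$ obeys an arithmetic selection rule. Finally, we prove that at weak damping the number of ghost resonances above $\gc$ grows without bound with $k$. For two harmonic tones it is at least $\lfloor k/6\rfloor$. For all but finitely many shifts, the shifted fundamental has between $(4/\pi^2-o(1))k^2$ and $k(k+1)/2$ resonances.
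\end{abstract}

\end{frontmatter}

\section{Introduction}

The response of a nonlinear system to a weak signal can often be improved by adding a second input. When this input is a noise, the effect is known as \emph{stochastic resonance}. When it is a fast periodic force, the effect is called \emph{vibrational resonance} \cite{LM,BL,review}. In the latter case the fast force modifies the effective potential of the slow motion, so that its amplitude tunes the natural frequency of the system.

Many signals consist of several harmonics of a fundamental which is itself absent. Chialvo et al.\ \cite{Chialvo} found that a noisy threshold device responds preferentially at this missing frequency, an effect named \emph{ghost-stochastic resonance} \cite{BBC}. Rajamani, Rajasekar and Sanju\'an \cite{RRS} replaced the noise by a fast force $g\cos\Omega t$ and discovered \emph{ghost-vibrational resonance} in the Duffing oscillator. For two tones they derived an approximate response amplitude $Q(\omega_0)$ from one step of an iteration, and they treated more tones numerically. They concluded that $Q(\omega_0)$ vanishes beyond a critical value $\gc$ if the input starts above the second harmonic or is shifted in frequency.

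The phenomenon has since been found numerically in Chua's circuit with sawtooth \cite{ARS} and truncated sinusoidal \cite{UMM} characteristics, and it has been reported in plasma oscillators \cite{plasma}. In \cite{ARS} multiple resonances arise from multiple breakpoints of the nonlinearity. Vibrational resonance in the nonlinear response to a single tone was studied in \cite{GR}. We are not aware of a theory that gives the ghost amplitude for a general input, or that counts its resonances.

Several classical ideas enter our analysis. These are the separation of slow and fast motions \cite{BL}, Volterra and tree expansions \cite{BR,GBD}, and the description of harmonic mixing by symmetry and linear Diophantine equations \cite{CQA}. Combination resonances \cite{NM} and high-order two-tone products \cite{JAD,Hutter} are also well known. These ideas list the frequencies at which a resonance \emph{may} occur. They do not show that it does occur, because different mixing routes can cancel (see \cite{Sarkar} for a recent study of exact cancellations). Excluding such cancellations at arbitrarily high order is the main difficulty here.

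In the present work we take the signal of \cite{RRS},
\begin{equation}
 F(t)=f\sum_{j=1}^n\cos\omega_jt,\qquad \omega_j=(k+j-1)\omega_0+\Delta\omega_0, \label{signal}
\end{equation}
with integers $n,k\ge2$. We assume $0\le\Delta\omega_0<\omega_0$, since a larger shift can be absorbed in $k$. We write
\begin{equation}
 \kappa=\frac{\omega_1}{\omega_0},\qquad \wg=\omega_0+\Delta\omega_0,\qquad
 p=\left\lceil\frac{k-1}{n-1}\right\rceil .
\end{equation}
Thus $\wg$ is the shifted fundamental, and it equals $\omega_0$ for a harmonic input.

We first construct a stable solution of the full equation and control its expansion in $f$ to every order. For $g<\gc$ this gives $Q(\omega_0)$ in closed form for all $n$, $k$ and $\Delta\omega_0$. Next, we show that for $g>\gc$ the response at $\wg$ is of order $f^{2p+1}$. For harmonic inputs, the vanishing reported in \cite{RRS} therefore holds only at the order retained there. We also determine exactly which shifts allow a line at $\omega_0$. Finally, we prove that at weak damping the single-well regime contains arbitrarily many ghost resonances as $k$ increases.

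\section{Ghost response of the Duffing oscillator}

The equation of motion is
\begin{equation}
 \ddot x+d\dot x+\alpha x+\beta x^3=F(t)+g\cos\Omega t,\qquad d,\beta>0,\quad\alpha<0. \label{duffing}
\end{equation}
The spectral line and the response amplitude at a frequency $\omega>0$ are
\begin{equation}
 \hat x(\omega)=\lim_{T\to\infty}\frac1T\int_0^Tx(t)e^{-\I\omega t}\,dt,\qquad
 Q(\omega)=\frac{2|\hat x(\omega)|}{f}.
\end{equation}

\subsection{Separation of the fast motion}

The equation $\ddot\psi+d\dot\psi=g\cos\Omega t$ has a solution $\psi=h\cos\tau$, where $\tau=\Omega t+\vartheta$ for a constant $\vartheta$, and $h=g/(\Omega\sqrt{\Omega^2+d^2})$. Put $C=\alpha+3\beta h^2/2$. This quantity changes sign at $h_{\mathrm c}=\sqrt{2|\alpha|/(3\beta)}$, which defines $\gc$. The centre $X^*$ of the slow motion and its squared natural frequency $u=C+3\beta X^{*2}$ are
\begin{equation}
\begin{aligned}
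 X^*&=\pm\sqrt{u/(2\beta)}, &\quad u&=2|\alpha|-3\beta h^2 &\quad&(g<\gc),\\
 X^*&=0, & u&=\tfrac32\beta h^2-|\alpha| &&(g>\gc).
\end{aligned}\label{u}
\end{equation}
On each side of $\gc$ we use $u$ as the control parameter. The linear susceptibility is
\begin{equation}
 \chi(\nu)=\frac{1}{u-\nu^2+\I d\nu}.
\end{equation}
Let $Y=\sum_{j\ge1}f^jY_j$ be the formal series, with trigonometric polynomials $Y_j$, that solves the averaged equation
\begin{equation}
 \ddot Y+d\dot Y+uY+3\beta X^*Y^2+\beta Y^3=F(t). \label{avg}
\end{equation}
By a \emph{word} of length $j$ we mean a sequence of $j$ signed tones taken from $\{\pm\omega_1,\dots,\pm\omega_n\}$.

The ghost can be of very high order in $f$. We must therefore make sure that the errors of averaging do not produce it at a lower order.

\begin{theorem}\label{T1}
Let $h$ range over a compact interval not containing $h_{\mathrm c}$. There are $f_0,\Omega_0>0$ such that, for $0<f\le f_0/2$ and $\Omega\ge\Omega_0$, Eq.~(\ref{duffing}) has a locally exponentially stable solution $x=X^*+\psi+y$ with $\sup_t|y|=O(f+\Omega^{-2})$. For fixed $\omega>0$ and $N\ge1$, and all sufficiently large $\Omega$,
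\begin{equation}
 \hat x(\omega)=\sum_{j=1}^Nf^j\left[\hat Y_j(\omega)+O(\Omega^{-2})\right]+O(f^{N+1}). \label{exp}
\end{equation}
The error constants are independent of $f$, $h$ and $\Omega$. The $j$th term, including its error, is exactly zero if no word of length $j$ has sum $\omega$. It is also exactly zero if $X^*=0$ and $j$ is even.
\end{theorem}

\begin{proof}
\emph{Existence.} Put $B=X^*+\psi$, $\zeta=\alpha B+\beta B^3$ and $q=\alpha+3\beta B^2-u$. By (\ref{u}), $\zeta$ and $q$ are trigonometric polynomials in $\tau$ with zero mean. Equation (\ref{duffing}) is equivalent to
\begin{equation}
 \ddot y+d\dot y+uy=F-\zeta-qy-3\beta By^2-\beta y^3. \label{y}
\end{equation}
We work in the Banach algebra of series
\[
 y=\sum_{m\in\mathbb Z^n,\ l\in\mathbb Z}y_{m,l}\,e^{\I(m\cdot\theta+l\tau)},\qquad \|y\|=\sum|y_{m,l}|,
\]
which are evaluated at $\theta_j=\omega_jt$. Write $\nu_m=\sum m_j\omega_j$ and $|m|=\sum|m_j|$. Let $G$ multiply $y_{m,l}$ by $\chi(\nu_m+l\Omega)$. Since $d>0$ and $u$ stays in a compact subset of $(0,\infty)$, the quantity $(1+\nu^2)|\chi(\nu)|$ is uniformly bounded. Hence $G$ is bounded and $\|G\zeta\|=O(\Omega^{-2})$.

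Multiplication by $q$ changes $l$ by a nonzero integer. In the operator $GqG$ the two factors $\chi$ are therefore evaluated at frequencies at least $\Omega$ apart, and one of them is $O(\Omega^{-2})$. Thus $\|(Gq)^2\|=O(\Omega^{-2})$, and
\[
 (1+Gq)^{-1}=(1-Gq)\left[1-(Gq)^2\right]^{-1}
\]
is uniformly bounded for large $\Omega$. It follows that
\begin{equation}
 y\mapsto(1+Gq)^{-1}G\left(F-\zeta-3\beta By^2-\beta y^3\right) \label{map}
\end{equation}
is a contraction of a small fixed ball, for complex $|f|\le f_0$ and $\Omega\ge\Omega_0$. Its fixed point satisfies $\|y\|=O(|f|+\Omega^{-2})$ and is real for real $f$. Being in the range of $G$, it is twice differentiable in $t$ and solves (\ref{y}).

\emph{Stability.} The variational equation is $\ddot\xi+d\dot\xi+(u+q+e)\xi=0$, where $e=6\beta By+3\beta y^2$. Let $w=O(\Omega^{-1})$ be the zero-mean time primitive of $q$, and set $\eta=\dot\xi+w\xi$. Then
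\[
 \dot\xi=\eta-w\xi,\qquad
 \dot\eta=-u\xi-d\eta+O(f+\Omega^{-1})(|\xi|+|\eta|).
\]
This is a small perturbation of a stable system with constant coefficients. A quadratic Lyapunov function of that system gives local exponential stability, after reducing $f_0$ and increasing $\Omega_0$ if necessary.

\emph{Selection rules.} The iterates of (\ref{map}) starting from zero are polynomials in $f$, are continuous in $h$, and converge uniformly. So $y=\sum_{j\ge0} f^jy_j$ is analytic in $f$ and continuous in $h$. Cauchy's estimate gives $\|y_j\|\le\mathrm{const}\,f_0^{-j}$.

Only $F$ introduces a nonzero $m$. By induction over the iterates, $y_j$ contains only modes with $|m|\le j$ and $|m|\equiv j \pmod 2$, and for these $\nu_m$ is the sum of a word of length $j$. If $X^*=0$, then $B$ and $\zeta$ contain only odd $l$, and $q$ only even $l$. In this case only modes with $|m|+l$ odd occur. When $\Omega>N\omega_n+\omega$ and $j\le N$, a mode of $y_j$ with frequency $\omega$ must have $l=0$. This proves the two vanishing statements.

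\emph{Comparison with averaging.} We have $y_0=O(\Omega^{-2})$. We show by induction that $y_j=Y_j+O(\Omega^{-2})$ for $1\le j\le N$. The coefficient of $f^j$ in (\ref{y}) gives
\[
 y_j=G\Big[\delta_{j1}\sum_i\cos\theta_i-qy_j-3\beta B(y^2)_j-\beta(y^3)_j\Big].
\]
The bracket is bounded and has $|m|\le j$. For $\Omega\ge2N\omega_n$ the part of $y_j$ with $l\ne0$ is therefore $O(\Omega^{-2})$, and so is the mean of $qy_j$ over $\tau$. In $(y^2)_j$ and $(y^3)_j$, every occurrence of $y_j$ is multiplied by $y_0$. By the induction hypothesis these expressions equal $(Y^2)_j$ and $(Y^3)_j$ up to $O(\Omega^{-2})$. Taking the mean over $\tau$ now replaces $B$ by $X^*$ and yields the recursion for $Y_j$. Cauchy's estimate bounds the orders beyond $N$, and (\ref{exp}) follows.
\end{proof}

From now on $Q$ refers to this solution. Every orbit attracted to it has the same $Q$.

\subsection{Sharp resonances}\label{sharp}

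In each case below, the leading term of the ghost line is $f^NK(u,d)$. Here $K$ is a finite sum of products of factors $\chi$, multiplied by $X^*$ when $g<\gc$. We call $\nu>0$ a \emph{resonance frequency} if, for every neighbourhood $J$ of $\nu^2$,
\[
 \sup_{u\in J}|K(u,d)|\to\infty\qquad\text{as } d\to0 .
\]
Broad maxima of bounded height are not counted.

Away from the squares of the frequencies in the factors $\chi$, the function $K(u,d)$ converges locally uniformly to $K(u,0)$. Hence only the absolute values of these frequencies can be resonance frequencies, and every pole of $K(u,0)$ gives one.

Each resonance frequency produces a peak of the true response. Take a small closed interval $J$ centred at $\nu^2$, and fix $d$ so small that the maximum of $|K|$ on $J$ exceeds twice its values at the ends. By Theorem~\ref{T1}, $Q/f^{N-1}$ tends uniformly to $2|K|$ as $f\to0$ and $\Omega\to\infty$. So $Q$ has a local maximum inside $J$ for small $f$ and large $\Omega$. By (\ref{u}), the peak is located asymptotically at
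\begin{equation}
 \frac{g_{_{\mathrm{VR}}}}{\Omega^2}=\sqrt{\frac{2|\alpha|-\nu^2}{3\beta}}\quad(g<\gc),\qquad
 \frac{g_{_{\mathrm{VR}}}}{\Omega^2}=\sqrt{\frac{2(|\alpha|+\nu^2)}{3\beta}}\quad(g>\gc). \label{gvr}
\end{equation}
These are the usual tuning relations. The problem is to find the values of $\nu$ that belong in them.

\subsection{Calculation of $Q(\omega_0)$ for $g<\gc$}

\begin{theorem}\label{T2}
For $g<\gc$ and all $n$, $k$ and $\Delta\omega_0$,
\begin{equation}
\begin{aligned}
 Q(\omega_0)&=3\beta f\,|X^*\chi(\omega_0)S_n|+O(f^2+f\Omega^{-2}),\\
 S_n&=\sum_{j=1}^{n-1}\chi(\omega_{j+1})\overline{\chi(\omega_j)} .
\end{aligned}\label{below}
\end{equation}
The sum $S_n$ is nonzero for all $u,d>0$, and it converges as $n\to\infty$ with error $O(n^{-3})$. The resonance frequencies in $0<u<2|\alpha|$ are exactly those among $\omega_0,\omega_1,\dots,\omega_n$ that are smaller than $\sqrt{2|\alpha|}$.
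\end{theorem}

\begin{proof}
No single tone equals $\omega_0$. The only words of length two with sum $\omega_0$ consist of $\omega_{j+1}$ and $-\omega_j$, in either order. From (\ref{avg}),
\[
 Y_1=\tfrac12\sum_j\chi(\omega_j)e^{\I\omega_jt}+\text{c.c.},\qquad Y_2=-3\beta X^*G\,Y_1^2 .
\]
Hence $K=\hat Y_2(\omega_0)=-\frac32\beta X^*\chi(\omega_0)S_n$, and Theorem~\ref{T1} gives (\ref{below}). Direct multiplication shows that
\[
 \operatorname{Im}\left[\chi(\omega_{j+1})\overline{\chi(\omega_j)}\right]
 =-d\omega_0(u+\omega_j\omega_{j+1})\,|\chi(\omega_j)\chi(\omega_{j+1})|^2<0 .
\]
The terms of $S_n$ therefore cannot cancel. They are $O(j^{-4})$, which gives the rate of convergence.

At $d=0$ every term of $S_n$ is positive at $u=\omega_0^2$, so $K$ has a pole there. The residues of $S_n$ at $\omega_1^2$ and $\omega_n^2$ are $1/(\omega_1^2-\omega_2^2)$ and $1/(\omega_n^2-\omega_{n-1}^2)$. At an interior tone the residue is
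\[
 \frac{1}{\omega_j^2-\omega_{j-1}^2}-\frac{1}{\omega_{j+1}^2-\omega_j^2}=\frac{2}{4\omega_j^2-\omega_0^2}.
\]
None of these vanishes.
\end{proof}

For $n=2$, Eq.~(\ref{below}) reduces to Eq.~(13c) of \cite{RRS}. The convergence of $S_n$ accounts, at leading order, for the saturation with $n$ observed there.

\section{Effect of $k$, $n$ and $\Delta\omega_0$ on the response for $g>\gc$}\label{order}

For $g>\gc$ the quadratic term in (\ref{avg}) is absent, and for $N\ge3$
\[
 Y_N=-\beta G\sum_{N_1+N_2+N_3=N}Y_{N_1}Y_{N_2}Y_{N_3}.
\]
We represent the iteration of this formula by rooted trees in which every internal vertex has three ordered children. Each leaf carries a signed tone. The frequency $\nu_v$ of a vertex $v$ is the sum of the tones in its subtree. For odd $N$,
\begin{equation}
 \hat Y_N(\omega)=\frac{(-\beta)^{(N-1)/2}}{2^N}\sum_{\mathcal T}\prod_{v\in\mathcal T}\chi(\nu_v), \label{tree}
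\end{equation}
where the sum is over trees with $N$ leaves and root frequency $\omega$. The product includes the leaves and the root. Every tree has the same number of vertices, namely $(3N-1)/2$.

\begin{theorem}\label{T3}
Let $g>\gc$. In cases (a) and (b) below,
\begin{equation}
 Q(\omega)=2f^{N-1}\left[\,|K|+O(f^2+\Omega^{-2})\right], \label{above}
\end{equation}
where $K=\hat Y_N(\omega)$ is given by (\ref{tree}). For each $d>0$, $K$ vanishes for at most finitely many $u$.
\begin{enumerate}
\item[(a)] For $\omega=\wg$ and every shift, $N=2p+1$.
\item[(b)] For $\omega=\omega_0$ and rational $\kappa$ whose reduced denominator $b$ is odd,
\begin{equation}
 N=b+2\left\lceil\frac{b\kappa-1}{n-1}\right\rceil . \label{N}
\end{equation}
\item[(c)] If $\kappa$ is irrational or its reduced denominator is even, then
\[
 |\hat x(\omega_0)|\le\mathrm{const}\,(f/f_0)^{(\Omega-\omega_0)/\omega_n},
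\]
and $Q(\omega_0)=0$ exactly for all but countably many $\Omega\ge\Omega_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
A word with $r$ positive and $s$ negative tones has sum $(M\kappa+L)\omega_0$, where
\begin{equation}
 M=r-s,\qquad -(n-1)s\le L\le(n-1)r. \label{ML}
\end{equation}
Every integer $L$ in this range is attained. Only words of odd length contribute, so $M$ is odd. We determine the shortest such word.

(a) The sum equals $\wg$ when $L=1-k-(M-1)\kappa$. If $M\ge1$, then $L\le1-k$ and hence $s\ge p$. The length $M+2s$ is at least $2p+1$, and this value is attained with $M=1$, $s=p$. If $M\le-1$, then $L\ge k+1$ and hence $r\ge p$. The length $|M|+2r$ is again at least $2p+1$. Equality then requires $M=-1$, $r=p$ and $2\kappa\in\mathbb Z$.

(b) The condition is $M\kappa+L=1$, so $M$ is an odd multiple of $b$. By (\ref{ML}), the least length for a given $M$ is
\[
 M+2\left\lceil\frac{M\kappa-1}{n-1}\right\rceil\quad(M>0),\qquad
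 |M|+2\left\lceil\frac{|M|\kappa+1}{n-1}\right\rceil\quad(M<0).
\]
The minimum is reached at $M=b$.

In both cases Theorem~\ref{T1}, applied to order $N+1$, gives (\ref{above}). The function $K$ is rational in $u$. As $u\to\infty$, each product in (\ref{tree}) is asymptotic to $u^{-(3N-1)/2}$. Since there is at least one tree, $K$ is not identically zero and has finitely many zeros.

(c) No odd $M$ makes $M\kappa$ an integer. A mode of frequency $\omega_0$ must then have $l\ne0$, so that $|m|\ge(\Omega-\omega_0)/\omega_n$. Cauchy's estimate gives the bound. Moreover, the relations $\nu_m+l\Omega=\omega_0$ with $l\neq0$ hold for only countably many $\Omega$.
\end{proof}

For a harmonic input, then, the ghost is present for every $k$ and $n$. Its order is $2k-1$ for two tones, and it falls to $3$ as soon as $n\ge k$.

A shift acts differently on the two sides of $\gc$. Below $\gc$ the second-order ghost stays at $\omega_0$. Above $\gc$ the ghost of order $2p+1$ moves by the full amount $\Delta\omega_0$, and the line at $\omega_0$ is forbidden or of higher order. For instance, $n=k=2$ and $\Delta\omega_0=\omega_0/5$ give order $3$ at $\wg$ and order $25$ at $\omega_0$.

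\section{Multiple resonances for $g>\gc$}

We now count the resonance frequencies of $K=\hat Y_{2p+1}(\wg)$. Every vertex frequency in (\ref{tree}) is a candidate, but a candidate can disappear from the sum.

This happens already for one tone. Set its frequency to $1$, take $d=0$, and normalize the leading harmonic coefficients so that $c_1=1$ and
\[
 (u-9)c_3=1,\quad (u-25)c_5=3c_3,\quad (u-49)c_7=3c_5+3c_3^2 .
\]
The ninth harmonic is driven by $3c_7+6c_3c_5+c_3^3$. At $u=25$ the coefficient of the singular quantity $c_5$ in this expression is $-9/24+6/16=0$. The ninth harmonic thus has no pole at the fifth-harmonic resonance.

\subsection{Frequencies inside a tree}

Put
\[
 D=(n-1)\omega_0,\qquad \rho=p(n-1)-(k-1).
\]
Then $0\le\rho\omega_0<D$ and $\wg=\omega_1-pD+\rho\omega_0$. By the proof of Theorem~\ref{T3}(a), there are at most two types of tree.

A tree of type I has $p+1$ positive leaves $\omega_1+\sigma_i\omega_0$ and $p$ negative leaves $-\omega_n+\sigma_i\omega_0$. The $\sigma_i$ are nonnegative integers with $\sum\sigma_i=\rho$. A tree of type II can occur only if $2\kappa\in\mathbb Z$. After all its signs are reversed, it has the same form with $\sum\sigma_i=\rho-2\wg/\omega_0<\rho$.

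We label a vertex by $(r,s,\sigma)$. Here $r$ and $s$ count the positive and negative leaves of its subtree, and $\sigma$ is the sum of their $\sigma_i$. For type II this is done after the reversal. Then $|\nu_v|=|\nu(r,s,\sigma)|$, where
\begin{equation}
 \nu(r,s,\sigma)=(r-s)\omega_1-sD+\sigma\omega_0, \label{label}
\end{equation}
with $r+s$ odd, $0\le r\le p+1$, $0\le s\le p$ and $0\le\sigma\le\rho$. Vertices other than the root have the following two properties.
\begin{enumerate}
\item[(P1)] If $r-s=1$, then $s\le p-1$ and $\nu\ge\omega_1-(p-1)D>\wg$. Because $\rho\omega_0<D$, the value of $\nu$ determines $(s,\sigma)$, and a smaller $s$ always gives a larger $\nu$.
\item[(P2)] If $r-s\ne1$, then $|\nu|>\omega_1$. Indeed, $r-s\ge3$ gives $\nu\ge3\omega_1-(p-2)D>2\omega_1$, while $r-s\le-1$ gives $\nu\le-\omega_1-D+\rho\omega_0<-\omega_1$.
\end{enumerate}
Counting the labels in (\ref{label}) shows that the number of resonance frequencies is at most
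\begin{equation}
 \tfrac12(\rho+1)(p+1)(p+2). \label{upper}
\end{equation}

\subsection{Resonances present for every shift}

\begin{theorem}\label{T4}
For all $n,k\ge2$ and every shift, $\wg$ is a resonance frequency. So is $\wg+jD$ for every integer $j\ge1$ with $\wg+jD\le\omega_1/6$. At each of these frequencies $\nu$, the peak of $|K|$ lies at $u=\nu^2+O(d^2)$ and has height of exact order $1/d$ as $d\to0$.
\end{theorem}

\begin{proof}
Let $\nu$ be the frequency under consideration. We first set $d=0$ and compute the residue at $u=\nu^2$. All trees have the same number of vertices, so up to a common sign we may replace each nonsingular factor $\chi(\nu_v)$ by the weight
\[
 w_v=\frac{1}{\nu_v^2-\nu^2}.
\]
For $\nu=\wg$ only the root is singular, and all other weights are positive by (P1) and (P2). The residue is therefore nonzero.

\emph{Factorization.} Now let $\nu=\wg+jD\le\omega_1/6$ with $j\ge1$. Since $\omega_1<(p+2)D$, we have $j<(p+2)/6$. By (P1) and (P2), a vertex is singular exactly when its label is $(p-j+1,p-j,\rho)$. This label occurs only in type I. It occurs at most once in a tree, because two such vertices would have disjoint subtrees and $2(p-j+1)>p+1$.

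Cut each tree containing such a vertex at that vertex. The residue becomes a nonzero constant times $R\,T_j$. The factor $R$ is the sum over the possible subtrees of the singular vertex. It is positive, since by (P1) and (P2) all their other vertices have $|\nu_v|>\nu$.

The remaining tree has one marked leaf of frequency $\nu$, together with $j$ leaves $\omega_1$ and $j$ leaves $-\omega_n$. The unmarked leaves give a common positive factor, which we drop. For $0\le a\le j$, let $T_a$ be the sum over such trees with $a$ unmarked leaves of each kind, each tree being weighted by the product of $w_v$ over its internal vertices. Thus $T_0=1$, and we have to prove that $T_j\ne0$.

\emph{Bounds on the weights.} Consider an internal vertex whose subtree has $a$ leaves $\omega_1$ and $a'$ leaves $-\omega_n$. Call it \emph{balanced} if the subtree contains the marked leaf and $a=a'$. Its frequency is then $\nu-aD\in[\wg,\nu)$, so that
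\[
 w_v=-1/e_a,\qquad 0<e_a=\nu^2-(\nu-aD)^2<\nu^2 .
\]
An unbalanced vertex whose subtree contains the marked leaf has $|a-a'|\ge2$, and so $|\nu_v|\ge2\omega_1-\nu$. Any other internal vertex has $a-a'$ odd, and so $|\nu_v|\ge\omega_1-jD>\omega_1-\nu$. In both cases
\[
 0<w_v\le1/\Lambda,\qquad \Lambda=\omega_1(\omega_1-2\nu)\ge24\nu^2 .
\]

\emph{Recursion.} Cut a tree contributing to $T_a$ at the balanced vertex nearest to the root, excluding the root itself. If there is none, cut at the marked leaf. This gives
\begin{equation}
 T_a=-\frac1{e_a}\sum_{\mu=1}^aW_{a,\mu}T_{a-\mu}. \label{rec}
\end{equation}
Here $W_{a,\mu}$ is a sum over trees with $\mu$ internal vertices, in which the $\mu-1$ internal vertices other than the root are unbalanced and supply the weights. There are $\binom{3\mu}{\mu}/(2\mu+1)$ ordered ternary trees with $\mu$ internal vertices, and $(2\mu+1)\binom{2\mu}{\mu}$ ways to label their leaves. The product of these numbers is $(3\mu)!/(\mu!)^3\le6\cdot27^{\mu-1}$. Hence
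\[
 W_{a,1}=6,\qquad 0\le W_{a,\mu}\le6\,(27/\Lambda)^{\mu-1}.
\]

Put $z_a=(-1)^aT_a$. We claim that $z_a\ge3z_{a-1}/\nu^2>0$ for $1\le a\le j$. If this holds for all smaller indices, then $0<z_{a-\mu}\le(\nu^2/3)^{\mu-1}z_{a-1}$. Let $\lambda=9\nu^2/\Lambda\le3/8$. Discarding the nonnegative terms with odd $\mu\ge3$ in (\ref{rec}), we obtain
\begin{align*}
 e_az_a&=\sum_{\mu=1}^a(-1)^{\mu-1}W_{a,\mu}z_{a-\mu}\\
 &\ge6z_{a-1}\left(1-\frac{\lambda}{1-\lambda^2}\right)
 \ge6z_{a-1}\left(1-\frac{24}{55}\right)>3z_{a-1}.
\end{align*}
Since $e_a<\nu^2$, the claim follows. In particular $T_j\ne0$.

\emph{Shape of the peak.} In every case above, the singular factor is $\chi(\nu)$, it occurs at most once per tree, and $\chi(-\nu)$ does not occur. Therefore $K=\chi(\nu)H(u,d)$, where $H$ is analytic and nonzero at $(\nu^2,0)$. With $z=u-\nu^2$,
\[
 \frac{\partial}{\partial u}\ln|K|^2=-\frac{2z}{z^2+d^2\nu^2}+O(1).
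\]
Every stationary point in a small fixed interval around $\nu^2$ thus has $z=O(d^2)$. There $|K|=\left(|H(\nu^2,0)|+O(d)\right)/(d\nu)$.
\end{proof}

For each fixed $n$ the number of resonances therefore grows at least linearly with $k$. For two harmonic tones, all of $\omega_0,2\omega_0,\dots,\lfloor k/6\rfloor\omega_0$ are resonance frequencies of the single line at $\omega_0$. None of them is present in the input.

\subsection{Resonances for a generic shift}

\begin{theorem}\label{T5}
Fix $n,k\ge2$. For all but finitely many shifts, $|\nu(r,s,\sigma)|$ is a resonance frequency for every label that occurs in a tree of type I and satisfies
\[
 \gcd\big(r-s,\ \sigma-s(n-1)\big)=1 .
\]
For $n=2$ and these shifts, the number $\mathcal N_k$ of resonance frequencies obeys
\begin{equation}
 \frac{4}{\pi^2}k^2-O(k\ln k)\le\mathcal N_k\le\frac{k(k+1)}2 . \label{count}
\end{equation}
\end{theorem}

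\begin{proof}
Exclude the two shifts with $2\kappa\in\mathbb Z$, so that only type I occurs. The set of labelled trees is then independent of $\kappa$. Each vertex has $\nu_v=(M_v\kappa+L_v)\omega_0$, with $M_v=r-s$ odd and $L_v=\sigma-s(n-1)$.

Fix a coprime pair $(M,L)$ that occurs, and put $\nu=(M\kappa+L)\omega_0$. Call a vertex \emph{critical} if $(M_v,L_v)=\pm(M,L)$. Let $\mu\ge1$ be the largest number of critical vertices in one tree, and define
\[
 E(\kappa)=\sum_{\substack{\mathcal T\text{ with }\mu\\ \text{critical vertices}}}\ \prod_{v\text{ not critical}}\frac1{\nu_v^2-\nu^2}.
\]
This is a rational function of $\kappa$. Except for the finitely many $\kappa$ at which a noncritical vertex has $\nu_v^2=\nu^2$, the coefficient of $(u-\nu^2)^{-\mu}$ in $K(u,0)$ is a nonzero constant times $E(\kappa)$.

To show that $E$ is not identically zero, we evaluate it outside the physical range, near $\kappa=-L/M$. At that point $\nu=0$. A frequency $\nu_v$ vanishes there only if $(M_v,L_v)$ is proportional to $(M,L)$. By coprimality it is then an integer multiple, so that a noncritical vertex of this kind has $|\nu_v|\ge3|\nu|$ for all $\kappa$. Consequently, for $\kappa$ close to but different from $-L/M$, every noncritical vertex has $|\nu_v|>|\nu|$, and $E(\kappa)>0$.

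Thus $E$ has finitely many zeros, and $K(u,0)$ has a pole at $\nu^2$ for all but finitely many $\kappa$. There are finitely many labels, so the first statement follows.

For $n=2$ we have $p=k-1$ and $\rho=0$, and (\ref{upper}) is the upper bound in (\ref{count}). Every pair $(r,s)$ with $0\le r\le k$, $0\le s\le k-1$ and $r+s$ odd occurs: build a subtree with these leaves and attach the remaining leaves two at a time. The coprimality condition becomes $\gcd(r,s)=1$. Distinct pairs give distinct values of $|\nu|$, apart from the shifts already excluded. A common divisor $\gamma$ of $r$ and $s$ must be odd, and each odd $\gamma\le k$ divides $k^2/(2\gamma^2)+O(k/\gamma)$ of the pairs. By M\"obius inversion, the number of coprime pairs is
\[
 \frac{k^2}{2}\prod_{\ell\text{ odd prime}}\left(1-\ell^{-2}\right)+O(k\ln k)=\frac{4}{\pi^2}k^2+O(k\ln k).\qedhere
\]
\end{proof}

\subsection{The cases $k=2$ and $k=3$}

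Take $n=2$ and $\Delta\omega_0=0$, and write $\chi_j=\chi(j\omega_0)$. For $k=2$, Eq.~(\ref{tree}) gives $K=-\frac38\beta\chi_1\chi_2^2\bar\chi_3$. This is the cubic term obtained in \cite{RRS}, and it has three resonances.

For $k=3$, where the earlier theory gives zero, the thirty trees sum to
\begin{equation}
 Q(\omega_0)=\frac{3\beta^2f^4}{16}\left|\chi_1\chi_3^3\bar\chi_4^2\left(\chi_9+6\chi_2+3\bar\chi_5\right)\right|+O(f^6+f^4\Omega^{-2}).
\end{equation}
At $d=0$ and $u/\omega_0^2=1$, $9$ and $16$, the expression in parentheses equals $\omega_0^{-2}$ times
\[
 -\tfrac1{80}-2-\tfrac18,\qquad -\tfrac1{72}+\tfrac65-\tfrac3{16},\qquad -\tfrac1{65}+\tfrac12-\tfrac13 ,
\]
respectively. None of these is zero. There are therefore exactly six sharp resonances above $\gc$, located by (\ref{gvr}) with $\nu/\omega_0=1,2,3,4,5,9$. In both examples the upper bound $k(k+1)/2$ is attained.

\section{Conclusion}

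A nonlinear oscillator can reconstruct a missing fundamental by mixing the tones of its input, and the fast force decides which mixing processes are available. Below $\gc$ the slow motion takes place about an asymmetric centre, and one quadratic step is enough. Above $\gc$ the symmetry is restored, and the ghost has to be assembled through $p$ cubic steps.

We have obtained the leading amplitude in both regimes, for any number of tones and any shift, with error bounds for the full equation. The restored symmetry weakens the ghost of a harmonic input but does not remove it. It also makes the resonance curve richer, because the fast force can tune the oscillator to the intermediate frequencies of the mixing process. For fixed $n$ the number of sharp resonances grows at least linearly with $k$. For two tones and a generic shift it grows quadratically, and this order is optimal.

These results concern the stable weak-signal solution, with $g$ away from $\gc$. How small $f$ and how large $\Omega$ must be depends on $d$, $n$, $k$ and the other parameters, and other attractors may coexist. We have not treated coupled oscillators. Whether two tones produce exactly $k(k+1)/2$ resonances for every $k$ remains open, both for a harmonic input and for a generic shift.

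\end{document}
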